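\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bbm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem*{thm*}{Theorem}

\def\mes{\operatorname{mes}}
\def\Res{\operatorname{Res}}
\def\dist{\operatorname{dist}}
\def\vel{\operatorname{vel}}
\def\sech{\operatorname{sech}}

\begin{document}

\title{Optimal upper bounds on quantum dynamics\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shamis and Sodin showed that a quantum particle is confined to a finite volume for a long time if the Green function from the origin to the boundary is at most $\epsilon$ outside a set of energies of measure $\delta$. We find the optimal form of their theorem. Up to a power of the volume, the probability of escape at time $t$ is at most $\epsilon^{2\Phi(t/T)}$, where $T = \frac{4}{\pi\delta}|\log\epsilon|$ and $\Phi(s) = \frac4\pi\int_{\sqrt s}^1\sqrt{1-u^2}\,du$. No relation between $\epsilon$ and $\delta$ is required, the volume used to test the decay may depend arbitrarily on the energy, and the operator may be unbounded and have slowly decaying off-diagonal entries.

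Both the constant $4/\pi$ and the function $\Phi$ are best possible in every dimension; in dimension two and higher this is already so for discrete Schr\"odinger operators. We also prove a converse, which leads to necessary and sufficient conditions for sub-power-law and power-logarithmic transport.
\end{abstract}

\section{Introduction}

\paragraph{Background} Let $H$ be a self-adjoint operator on $\ell_2(\mathbb Z^\nu)$ whose domain contains the finitely supported functions. Denote by $e_0$ the indicator of the origin and by $\|w\|$ the max-norm of $w\in\mathbb Z^\nu$, and set
\[ P_t(w) = |e^{itH}(0,w)|^2~, \quad P_t(\Lambda^c) = \sum_{w\notin\Lambda}P_t(w)~, \quad M_p(t) = \sum_w P_t(w)\|w\|^p~. \]
Thus $P_t(\Lambda^c) = \|Qe^{-itH}e_0\|^2$, where $Q$ is the projection onto $\ell_2(\mathbb Z^\nu\setminus\Lambda)$. The principal examples are the operators
\begin{equation}\label{eq:op} H\phi = A*\phi + V\phi \end{equation}
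with a real symmetric kernel $A$ and a real potential $V$, for which one usually assumes that
\begin{equation}\label{eq:assum} \sum_w |A(w)|e^{\varsigma\|w\|} < \infty \ \text{ for some $\varsigma>0$}~, \qquad \|V\|_\infty<\infty~. \end{equation}

When dynamical localisation fails or is out of reach, one can still try to bound the transport in terms of finite-volume quantities. In dimension one this was done by Damanik and Tcheremchantsev \cite{DT} using transfer matrices, and by Jitomirskaya and Liu \cite{JL} for long-range operators. The first criterion valid in arbitrary dimension is due to Shamis and Sodin \cite{SS}. Let $H_\Lambda$ be the restriction of $H$ to a finite set $\Lambda\ni0$, let $G_z = (H-z)^{-1}$ and $G_{z,\Lambda} = (H_\Lambda-z)^{-1}$, and let $\Res^*(\Lambda;\epsilon)$ be the set of $E\in\mathbb R$ such that $|G_{E,\Lambda}(0,v)|>\epsilon$ and $|A(v-w)|>\epsilon$ for some $v\in\Lambda$, $w\notin\Lambda$.

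\begin{thm*}[{\cite[Theorem 1]{SS}}] Assume \eqref{eq:op}--\eqref{eq:assum}. Let $\Lambda$ be the union of finite sets $\Lambda_1,\dots,\Lambda_M\ni0$, and suppose that
\begin{equation}\label{eq:SS-hyp} \mes\bigcap_{m=1}^M\Res^*(\Lambda_m;\epsilon)\le\delta~. \end{equation}
If $0<\epsilon\le\delta^{8(\nu+1)M}\le1$ and $0\le t\le\frac{|\log\epsilon|}{40M\delta}$, then $P_t(w)\le C\big[e^{-c\|w\|}\delta^2+|\Lambda|^2\epsilon^{\frac1{5M}}\big]$ for $w\notin\Lambda$.
\end{thm*}

It is remarked in \cite{SS} that for $M=1$ the power of $\epsilon$ can be brought close to $2$ by adjusting the other parameters. Later, Liu \cite{Liu} gave a criterion of a different kind, based on counting bad boxes at complex energies, which yields better exponents for quasiperiodic operators. See \cite{B+} for a further criterion in dimension one, and Liu--Wang \cite{LW} for lower bounds and a recent account of the subject. These criteria also assume a bounded operator with exponentially decaying entries. As far as we know, the theorem above has remained the best general bound in terms of the measure of the resonant set.

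Our aim is to determine what a hypothesis such as \eqref{eq:SS-hyp} really implies: for how long the particle is confined, and with what probability.

\paragraph{The main result} We measure resonance by the accuracy with which the equation $(H-z)\phi=e_0$ can be solved inside $\Lambda$:
\[ \rho_\Lambda(z) = \min_{\phi\in\ell_2(\Lambda)}\|(H-z)\phi-e_0\|\le1~, \qquad \Res(\Lambda;\epsilon) = \{E\in\mathbb R\,:\,\rho_\Lambda(E)>\epsilon\}~. \]
The Green function $G_{E,\Lambda'}e_0$ of any subvolume $0\in\Lambda'\subset\Lambda$ can serve as a trial function. For this reason the number $M$ of volumes will play no r\^ole. Let
\[ d\mu_{x+iy}(E) = \frac y\pi\,\frac{dE}{(E-x)^2+y^2}~, \quad y>0~, \]
be the Poisson measure, and define
\begin{equation}\label{eq:Phi}
\Phi(s) = \sup_{0<\varphi<\pi/2}\frac2\pi(\varphi-s\tan\varphi) =
\begin{cases} \frac4\pi\int_{\sqrt s}^1\sqrt{1-u^2}\,du~, & 0\le s\le1~,\\ 0~, & s\ge1~. \end{cases}
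\end{equation}
For $0<s<1$ the supremum is attained only at $\cos^2\varphi=s$. Note that $\Phi(s)\ge1-\frac4\pi\sqrt s$.

\begin{thm}\label{thm} There is an absolute constant $C$ such that for any $H$, any finite $\Lambda\ni0$, any $t\ge0$ and any $y>0$
\begin{equation}\label{eq:main1}
P_t(\Lambda^c)\le C|\Lambda|^2\log^2(2|\Lambda|)\,\sup_{x\in\mathbb R}\exp\Big\{2ty+2\int\log\rho_\Lambda\,d\mu_{x+iy}\Big\}~.
\end{equation}
In particular, if $0<\epsilon<1$, $\delta>0$ and $\mes\Res(\Lambda;\epsilon)\le\delta$, then for all $t\ge0$
\begin{equation}\label{eq:main2}
P_t(\Lambda^c)\le C|\Lambda|^2\log^2(2|\Lambda|)\;\epsilon^{2\Phi(t/T)}~, \qquad T=\frac{4|\log\epsilon|}{\pi\delta}~.
\end{equation}
\end{thm}

Under the original hypothesis \eqref{eq:SS-hyp}, the result takes the following form.

\begin{cor}\label{cor:SS} Let $H$ be as in \eqref{eq:op} with $A\in\ell_1$ and arbitrary $V$. Let $0<\epsilon<1$ and $\delta>0$, and assume \eqref{eq:SS-hyp} for some number $M$ of sets $0\in\Lambda_m\subset\Lambda$, where $\Lambda$ is finite. Then for all $t\ge0$
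\begin{equation}\label{eq:cor}
P_t(\Lambda^c)\le C|\Lambda|^5(1+\kappa t)^2\,\epsilon^{2\Phi(t/T)}~, \qquad \kappa=\frac1\epsilon\sum_{w:\,|A(w)|\le\epsilon}|A(w)|~,
\end{equation}
where $T$ is as in \eqref{eq:main2} and $C$ depends only on $\|A\|_1$.
\end{cor}

\begin{rmk}\hfill
\begin{enumerate}
\item The quantity $\kappa$ accounts for the entries of $A$ which $\Res^*$ ignores. It vanishes if $A$ has finite support and $\epsilon$ is small, and it is at most $C(1+|\log\epsilon|)^\nu$ under \eqref{eq:assum}.
\item The corollary contains the theorem of \cite{SS}. In the range of that theorem $t/T\le\pi/160$ and $t\le|\log\epsilon|\epsilon^{-1/16}$, so that $2\Phi(t/T)\ge1.64$ and
\[ P_t(\Lambda^c)\le\min\big(1,C|\Lambda|^5\epsilon^{3/2}\big)\le C'|\Lambda|^2\epsilon^{3/5}~. \]
\item The resonant set need not be small. If every interval of length $\ell$ meets the complement of $\Res(\Lambda;\epsilon)$ in measure at least $\beta\ell$, then this complement has $\mu_{x+i\ell}$-measure at least $\beta/4$, and \eqref{eq:main1} gives $P_t(\Lambda^c)\le C|\Lambda|^3e^{2t\ell}\epsilon^{\beta/2}$.
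\end{enumerate}
\end{rmk}

The next theorem shows that neither $T$ nor $\Phi$ can be improved, even under all the assumptions of \cite{SS} and with $M=1$. Let $\Lambda_N=[-N,N]\times[-N^2,N^2]^{\nu-1}$.

\begin{thm}\label{thm:sharp} Let $\nu\ge1$, $\zeta>0$, and $s\in(0,\infty)\setminus\{1\}$. There exist $\gamma>0$, $0<\delta<1$, and an operator \eqref{eq:op} with a periodic potential and
\[ A=\mathbbm 1_{\{\|w\|_1=1\}} \ \text{ if $\nu\ge2$}~, \qquad A=\mathbbm 1_{\{\pm1,\pm R\}} \ \text{ for some $R$ if $\nu=1$}~, \]
with the following properties. Set $\epsilon_N=e^{-\gamma N}$ and $T_N=4|\log\epsilon_N|/(\pi\delta)$. For large $N$, both $\Res(\Lambda_N;\epsilon_N)$ and $\Res^*(\Lambda_N;\epsilon_N)$ have measure at most $\delta$. Moreover:
\begin{enumerate}
\item if $s<1$, then for infinitely many $N$ there is $t$ with $|t/T_N-s|\le\zeta$ and $P_t(\Lambda_N^c)\ge\epsilon_N^{2\Phi(t/T_N)+\zeta}$;
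\item if $s>1$, then $\limsup_{N\to\infty}P_{sT_N}(\Lambda_N^c)>0$.
\end{enumerate}
\end{thm}

Finally, a hypothesis of this kind is necessary for confinement, up to polynomial factors.

\begin{thm}\label{thm:conv} Let $H$ be bounded, with real entries. Let $\Lambda\ni0$ be finite, $0<\epsilon\le\frac12$, and $\tau>0$. If $P_t(\Lambda^c)\le\epsilon^4$ for $0\le t\le\tau$, then
\[ \mes\Res\big(\Lambda;\,16(1+\tau\|H\|)^2\epsilon\big)\le 8|\Lambda|\,|\log\epsilon|/\tau~. \]
\end{thm}

Together, Theorems~\ref{thm} and \ref{thm:conv} characterise slow transport (Corollary~\ref{cor:iff}). For random operators satisfying a Wegner estimate, a converse in the same spirit was proved by Germinet and Klein \cite{GK}.

We do not claim that the powers of $|\Lambda|$ are optimal, and we do not determine the best constant within the narrower class of one-dimensional nearest-neighbour operators. In the quasiperiodic applications of \cite{SS}, the power of $\log t$ is dictated by the large deviation estimate and is not affected by our improvement.

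The idea of passing from real to complex energies by integrating a logarithm against the Poisson measure is taken from \cite{SS}, where it is applied to one Green function at a time. Our main lemma shows that $\log\rho_\Lambda$ itself obeys the Poisson inequality, up to a term depending only on $|\Lambda|$. Its proof uses the Cayley transform and the standard functional model of a contraction \cite{NF}. In place of the Combes--Thomas estimate, we use an integration by parts modelled on the proof of the Kreiss matrix theorem by LeVeque and Trefethen \cite{LT}. The examples are suggested by filter theory \cite{Bode}: $T$ is the mid-band delay which Bode's attenuation--phase relation assigns to a filter with bandwidth $\delta$ and attenuation $|\log\epsilon|$, and our basic cell is a lattice filter built from the sinc quadrature rule \cite{Sten}.

\section{Green functions and moments}\label{s:cor}

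Here we derive the consequences of Theorem~\ref{thm} and prove the converse. Write $n=|\Lambda|$, $L=|\log\epsilon|$, and $d(E)=\dist(E,\sigma(H_\Lambda))$. We record three elementary facts. First, among the sets of measure at most $\delta$, the interval centred at $x$ has the largest $\mu_{x+iy}$-measure, so that
\begin{equation}\label{eq:harm}
\mes\mathcal R\le\delta \quad\Longrightarrow\quad \mu_{x+iy}(\mathbb R\setminus\mathcal R)\ge\frac2\pi\arctan\frac{2y}\delta~.
\end{equation}
Second, the substitution $2y/\delta=\tan\varphi$ in \eqref{eq:Phi} gives
\begin{equation}\label{eq:legendre}
\sup_{y>0}\Big[\frac{2L}\pi\arctan\frac{2y}\delta-ty\Big]=L\,\Phi(t/T)~.
\end{equation}
Third, restricting the equation $(H-z)\psi=e_0$ to $\Lambda$, we obtain for $z\notin\sigma(H)\cup\sigma(H_\Lambda)$
\begin{equation}\label{eq:resolv}
G_{z,\Lambda}e_0=\mathbbm 1_\Lambda\psi+G_{z,\Lambda}\mathbbm 1_\Lambda HQ\psi~, \qquad \psi=G_ze_0~.
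\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:SS}]
Let $\mathcal R$ be the intersection in \eqref{eq:SS-hyp}. Let $E\notin\mathcal R$ be an energy which is not an eigenvalue of $H_\Lambda$ or of any $H_{\Lambda_m}$. Choose $m$ with $E\notin\Res^*(\Lambda_m;\epsilon)$, and set $\phi=G_{E,\Lambda_m}e_0$ and $r=(H-E)\phi-e_0$. Then $r$ vanishes on $\Lambda_m$, while $r(w)=\sum_{v\in\Lambda_m}A(w-v)\phi(v)$ for $w\notin\Lambda_m$. In each term, either $|\phi(v)|\le\epsilon$ or $|A(w-v)|\le\epsilon$. By Young's inequality,
\[ \|r\|\le\epsilon\|A\|_1\sqrt n+\epsilon\kappa\|\phi\|~. \]
On the other hand, $d(E)\|\phi\|\le\|(H_\Lambda-E)\phi\|\le1+\|r\|$. Consequently,
\[ \rho_\Lambda(E)\le\epsilon X(E)~, \qquad X(E)=1+2\|A\|_1\sqrt n+2\kappa/d(E)~. \]
Indeed, for $d(E)\ge2\epsilon\kappa$ this follows from the last two inequalities, and otherwise $\epsilon X(E)\ge1$. Hence $\log\rho_\Lambda\le\log X-L\mathbbm 1_{\mathbb R\setminus\mathcal R}$ almost everywhere.

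For $z=x+iy$ we have $\mu_z\{d<u\}\le nu/y$, whence $\int d^{-1/2}d\mu_z\le2\sqrt{n/y}$. By Jensen's inequality,
\[ \exp\int\log X\,d\mu_z\le\Big(\int\sqrt X\,d\mu_z\Big)^2\le Cn(1+\kappa/y)~. \]
Insert this and \eqref{eq:harm} into \eqref{eq:main1}. For $t>0$, restricting the supremum in \eqref{eq:legendre} to $y\ge1/t$ decreases it by at most $1$, since we may replace $y$ with $y+1/t$. This yields \eqref{eq:cor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The set where $d(E)<4L/\tau$ has measure at most $8nL/\tau$. Fix $E$ outside this set and write $d=d(E)$; note that $1/d\le\tau$. The function $r(z)=QHG_{z,\Lambda}e_0$ is analytic in the disc $|z-E|<d$, and $\rho_\Lambda(E)\le\|r(E)\|$.

Let $z=E+\frac d2e^{i\vartheta}$ be non-real, and let $\psi=G_ze_0$. Representing the resolvent as a Laplace transform (and using that $H$ is real if $\Im z<0$), we get
\[ \|Q\psi\|\le\int_0^\infty e^{-t|\Im z|}P_t(\Lambda^c)^{1/2}dt\le\frac{\epsilon^2+e^{-\tau|\Im z|}}{|\Im z|}\le\frac{4\epsilon^{2|\sin\vartheta|}}{d\,|\sin\vartheta|}~. \]
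Since $Q(H-z)\psi=0$, we have $QH\mathbbm 1_\Lambda\psi=-Q(H-z)Q\psi$. Also $|z|\le\|H\|+\frac32d$. Thus \eqref{eq:resolv} gives
\[ \|r(z)\|\le\Big(2\|H\|+\frac32d+\frac{2\|H\|^2}d\Big)\|Q\psi\|\le8(1+\tau\|H\|)^2\,\frac{\epsilon^{2|\sin\vartheta|}}{|\sin\vartheta|}~. \]
The averages of $2|\sin\vartheta|$ and $-\log|\sin\vartheta|$ over the circle are $4/\pi>1$ and $\log2$. As $\log\|r\|$ is subharmonic, $\|r(E)\|\le16(1+\tau\|H\|)^2\epsilon$.
\end{proof}

Let $B_N=[-N,N]^\nu$ and $\delta_N=\inf\{\delta>0:\mes\Res(B_N;\delta)\le\delta\}$. In the next statement, $a\lesssim b$ means that $a/b$ is bounded as a function of $t$ or $N$.

\begin{cor}\label{cor:iff} Let $H$ be bounded, with real entries.
\begin{enumerate}
\item One has $M_p(t)\lesssim(1+t)^\zeta$ for all $p,\zeta>0$ if and only if $\delta_N\lesssim N^{-b}$ for all $b>0$.
\item Let $0<\varrho\le1$. There is $C$ such that $M_p(t)\le\big(C(p+\log(t+e))\big)^{p/\varrho}$ for all $p\ge1$ and $t\ge0$ if and only if $\delta_N\lesssim e^{-cN^\varrho}$ for some $c>0$.
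\end{enumerate}
\end{cor}

\begin{proof}
If $\delta_N<\delta\le e^{-6}$, then \eqref{eq:main2} with $\epsilon=\delta$ and the bound $\Phi(\pi/24)\ge\frac12$ give $P_t(B_N^c)\le CN^{3\nu}\delta$ for $t\le1/\delta$. We use this in the inequality
\[ M_p(t)\le N_0^p+\sum_{N\ge N_0}(N+1)^pP_t(B_N^c)~. \]
In the first item take $\delta=N^{-b}$ with $b>p+3\nu+1$, and $N_0$ of order $(1+t)^{1/b}$; then $M_p(t)\lesssim(1+t)^{p/b}$. In the second one take $\delta=e^{-cN^\varrho/2}$, and $N_0^\varrho$ of order $\log(t+e)$; the sum is then at most $(Cp)^{p/\varrho}$.

Conversely, if $P_t(B_N^c)\le\epsilon^4$ for $t\le\epsilon^{-1/4}$, then $\delta_N\le CN^\nu\epsilon^{1/5}$ by Theorem~\ref{thm:conv}. For large $N$, this assumption follows from $P_t(B_N^c)\le N^{-p}M_p(t)$. In the first item take $\epsilon=N^{-b}$, $p=5b$, $\zeta=1$, with arbitrary $b$. In the second one take $p=cN^\varrho$ with a small $c>0$, and $\epsilon=e^{-p/4}$.
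\end{proof}

\section{Periodic operators}\label{s:per}

This section contains the proof of Theorem~\ref{thm:sharp}. We reduce it to three inequalities for Floquet matrices, and then construct an operator satisfying them.

\paragraph{Floquet matrices} Let $\mathcal W\subset\mathbb Z^\nu$ be invariant under the translations by $(q\mathbb Z)^\nu$, and let $J$ be a real symmetric matrix of finite range on $\mathcal W$ commuting with them. For $k\in\mathbb C^\nu$, let $J(k)$ act on the $q$-periodic functions on $\mathcal W$ by
\[ (J(k)\phi)(v)=\sum_wJ(v,w)e^{ik\cdot(w-v)}\phi(w)~. \]
Define the compact set
\[ \Sigma_\gamma(J)=\bigcup\big\{\sigma(J(k))\,:\,|\Im k_1|\le\gamma,\ k_2,\dots,k_\nu\in\mathbb R\big\}\subset\mathbb C~. \]
For real $k$ the matrix $J(k)$ is Hermitian. Let $\vel(J)$ be the smallest common Lipschitz constant of its ordered eigenvalues $\lambda_j(k)$ as functions of $k_1$. Neither $\Sigma_\gamma$ nor $\vel$ changes when the operator is translated.

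\begin{lemma}\label{l:per} Let $H$ be as in \eqref{eq:op}, where $V$ is $q$-periodic and $A$ is the indicator of a finite set.
\begin{enumerate}
\item If $\gamma>0$ and $\mes(\Sigma_\gamma(H)\cap\mathbb R)<\delta$, then $\Res(\Lambda_N;e^{-\gamma N})$ and $\Res^*(\Lambda_N;e^{-\gamma N})$ have measure at most $\delta$ for large $N$.
\item If $0<\omega<\vel(H)$, then $\limsup_NP_{N/\omega}(\Lambda_N^c)>0$ for some translate of $H$.
\item If $z\in\Sigma_{\gamma'}(H)\setminus\mathbb R$ and $\gamma''>\gamma'$, then for some translate of $H$ one has $\|\mathbbm 1_{\Lambda_N^c}G_ze_0\|\ge e^{-\gamma''N}$ for infinitely many $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\partial_N$ be the set of sites of $\Lambda_N$ connected by $A$ to its complement. Let $\mathcal R_N$ consist of the eigenvalues of $H_{\Lambda_N}$ and the real energies for which
\[ \max_{v\in\partial_N}|G_{E,\Lambda_N}(0,v)|>N^{-\nu}e^{-\gamma N}~. \]
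For large $N$ it contains both resonant sets, since $|\Lambda_N|^{1/2}=o(N^\nu)$. By the Neumann series, the sets $\mathcal R_N$ with large $N$ lie in a fixed bounded interval. It is therefore enough to show that almost every $E\notin\Sigma_\gamma(H)$ belongs to only finitely many of them.

For such $E$, the matrix $(H(k)-E)^{-1}$ is analytic near the set of $k$ in the definition of $\Sigma_\gamma$. The values $G_E(0,w)$ are Fourier coefficients of its entries, whence $|G_E(0,w)|\le C_Ee^{-\gamma|w_1|-c_E\|w\|}$ with $c_E>0$. By the Borel--Cantelli lemma, for almost every $E$ we have $\|G_{E,\Lambda_N}\|\le N^{2\nu+1}$ for large $N$. Now \eqref{eq:resolv} bounds the maximum above by $N^Ce^{-(\gamma+c_E)N}$ for large $N$.

2. We use the familiar limit law for ballistic transport (cf.\ \cite{AK,BS}). Choose $x$ uniformly in a period cell, and then $w$ with probability $|e^{itH}(x,w)|^2$. By the Parseval identity, the characteristic function of $(w_1-x_1)/t$ equals
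\[ \frac1{(2\pi q)^\nu}\int_{[0,2\pi]^\nu}\operatorname{tr}\big[e^{itH(k_1+\xi/t,k_2,\dots,k_\nu)}e^{-itH(k)}\big]dk~. \]
By Rellich's theorem \cite[Chapter II]{Kato}, the eigenvalues and an orthonormal eigenbasis can be chosen analytic in the real variable $k_1$. Hence the trace tends to $\sum_je^{i\xi\partial_1\lambda_j(k)}$ for almost every $k$ as $t\to\infty$. Thus $(w_1-x_1)/t$ converges in law to $\partial_1\lambda_j(k)$ with uniformly distributed $(j,k)$. The latter exceeds $\omega$ in absolute value with positive probability. Take $t=N/\omega$, and move to the origin a site $x$ for which the upper limit of the probability of $|w_1-x_1|>N$ is positive.

3. Otherwise $|G_z(x,w)|\le Ce^{-\gamma''|w_1-x_1|}$ for all $x,w$. Also $|G_z(x,w)|\le Ce^{-c\|w-x\|}$, since $z\notin\Sigma_0(H)$. Interpolating, $|G_z(x,w)|\le Ce^{-\gamma'|w_1-x_1|-c'\|w-x\|}$ with $c'>0$. The series defining the Floquet matrix of $G_z$ then converges absolutely for $|\Im k_1|\le\gamma'$ and real $k_2,\dots,k_\nu$, and its sum inverts $H(k)-z$. This contradicts $z\in\Sigma_{\gamma'}(H)$.
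\end{proof}

\paragraph{The construction} Given $y,\eta>0$, we look for an operator $J$ and a number $\gamma>0$ such that
\begin{equation}\label{eq:ext}
\mes(\Sigma_\gamma(J)\cap\mathbb R)<2+\eta~, \qquad \gamma\vel(J)>\frac\pi2-\eta~, \qquad \dist(iy,\Sigma_{\gamma'}(J))<\eta~,
\end{equation}
where $\gamma'=(\frac2\pi\arctan y+\eta)\gamma$. These inequalities persist if the eigenvalues of $J(k)$ are slightly perturbed, uniformly on compact sets of $k$. Indeed, the measure of a compact subset of $\mathbb R$ is upper semicontinuous, and the Lipschitz constant is lower semicontinuous.

\begin{lemma}\label{l:constr} For any $y,\eta>0$ there are $K>2+\eta$ and an operator $H$ of the form described in Theorem~\ref{thm:sharp} such that $KH$ satisfies \eqref{eq:ext} for some $\gamma>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: two rational functions.} For small $h>0$ set
\[ m_\pm(z)=\sum_{|j|\le h^{-3}}(\pm1)^j\,\frac{h\sech^2(jh)}{\tanh(jh)-z}~. \]
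Fix $\beta<\pi/2$. We claim that, as $h\to0$,
\begin{align}
&m_+(E)\to\log\frac{E-1}{E+1}~, \quad m_-(E)=O(e^{-\pi\beta/h}) &&\text{uniformly in real $|E|\ge1+\eta/4$}~,\label{eq:a1}\\
&m_+(iy)=O(1)~, \quad m_-(iy)=(2\pi i+o(1))\,e^{-\frac\pi h\arctan y}~,\label{eq:a2}\\
&m_+(h\xi)\to-\pi\cot\pi\xi~, \quad m_-(h\xi)\to-\frac\pi{\sin\pi\xi} &&\text{uniformly in $|\xi-\tfrac12|\le\tfrac14$}~.\label{eq:a3}
\end{align}
In all three cases, extending the sum to $j\in\mathbb Z$ changes it by $O(e^{-1/h^2})$. Let $f(u)=\sech^2u/(\tanh u-z)$. By Poisson summation, the extended sum equals $\sum_l\int f(u)e^{i\pi lu/h}du$, with $l$ even for $m_+$ and odd for $m_-$. The term $l=0$ is $\int_{-1}^1dx/(x-z)$. In the other terms we shift the contour. The function $\tanh$ maps the strip $|\Im u|<\pi/2$ conformally onto $\mathbb C\setminus\{x\in\mathbb R:|x|\ge1\}$. Hence for $z=E$ as in \eqref{eq:a1} there are no poles, and $|f(u)|\le Ce^{-2|\Re u|}$ for $|\Im u|\le\beta$, uniformly in $E$. This proves \eqref{eq:a1}. For $z=iy$ there is a single pole in the strip, at $u=i\arctan y$, with residue $1$. This proves \eqref{eq:a2}. Finally, pairing $j$ with $-j$,
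\[ m_\pm(h\xi)=-\frac1\xi+\sum_{1\le j\le h^{-3}}(\pm1)^j\,\frac{2\xi h^2\sech^2(jh)}{\tanh^2(jh)-h^2\xi^2}~. \]
The terms are $O(h^2/\sinh^2(jh))=O(j^{-2})$ and tend to $(\pm1)^j2\xi/(j^2-\xi^2)$, so \eqref{eq:a3} follows from the partial fraction expansions of the limits.

\medskip\noindent
\emph{Step 2: a chain with variable hopping.} The functions $m_a=\frac12(m_++m_-)$ and $m_b=\frac12(m_+-m_-)$ are Stieltjes transforms of finitely supported positive measures on $(-1,1)$. Hence there are finite Jacobi matrices $J_a,J_b$, of sizes $n_a,n_b$, and numbers $g_a,g_b>0$ such that
\[ m_a(z)=g_a^2(J_a-z)^{-1}(1,1)~, \qquad m_b(z)=g_b^2(J_b-z)^{-1}(1,1)~. \]
We define a nearest-neighbour operator on the strip $\mathcal S=\{x\in\mathbb Z^2:-n_b\le x_1-x_2\le n_a\}$. For each $j$, put a copy of $J_a$ on the sites $(j+1,j),\dots,(j+n_a,j)$, and a copy of $J_b$ on $(j,j+1),\dots,(j,j+n_b)$. Connect $(j+1,j)$ to both $(j,j)$ and $(j+1,j+1)$ with amplitude $g_a$. Connect $(j,j+1)$ to $(j,j)$ with amplitude $g_b$, and to $(j+1,j+1)$ with amplitude $-g_b$. All other entries are zero.

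Let $z\notin\sigma(J_a)\cup\sigma(J_b)$. Eliminating the sites with $x_1\ne x_2$, we see that a non-zero solution at energy $z$ with $\psi(x+(1,1))=e^{i\theta}\psi(x)$ exists if and only if $z+(2+2\cos\theta)m_a(z)+(2-2\cos\theta)m_b(z)=0$, that is,
\begin{equation}\label{eq:disp} z/2+m_+(z)+m_-(z)\cos\theta=0~. \end{equation}

Next we place the chain in $\mathbb Z^\nu$. For $\nu\ge2$, let $\iota:\mathbb Z^2\to\mathbb Z^\nu$ be the inclusion and let $q$ be a large even number. For $\nu=1$, let $\iota(x)=x_1+Rx_2$ with $R>2(n_a+n_b)+2$, and $q=2(R+1)$. Let $\mathcal W=\iota(2\mathcal S)+(q\mathbb Z)^\nu$, and let $J$ act as the chain on each of the disjoint copies of $\mathcal S$ which make up $\mathcal W$.

Let $\ell$ be the first co\"ordinate of $\iota(2,2)$. The eigenvalues of $J(k)$ are those of the chain at $\theta=k\cdot\iota(2,2)$ and at finitely many real shifts of this $\theta$. Therefore $\Sigma_\gamma(J)$ consists of the eigenvalues of the chain with $|\Im\theta|\le\ell\gamma$, and $\vel(J)\ge\ell|dE/d\theta|$ for any smooth branch $E(\theta)$ of eigenvalues at real $\theta$.

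Choose $\beta'<\beta<\pi/2$ such that $\beta'>\frac\pi2-\eta$ and $\frac1{\beta'}\arctan y<\frac2\pi\arctan y+\eta$, and define $\gamma$ by $\ell\gamma=\pi\beta'/h$. We check \eqref{eq:ext} for small $h$.

If $E\in\Sigma_\gamma(J)$ is real and $|E|\ge1+\eta/4$, then \eqref{eq:disp} and \eqref{eq:a1} give $\frac E2+\log\frac{E-1}{E+1}=o(1)$. The left-hand side has derivative at least $\frac12$ on both half-lines, so these $E$ form a set of measure $o(1)$. This proves the first inequality.

For $z=h\xi$ with $\xi$ near $\frac12$, \eqref{eq:disp} and \eqref{eq:a3} give $\cos\theta=-\cos\pi\xi+o(1)$, and by analyticity this relation may be differentiated. Hence there is a branch with $|dE/d\theta|=(1+o(1))h/\pi$, and $\gamma\vel(J)\ge\beta'+o(1)$. This proves the second inequality.

For $z=iy$, \eqref{eq:a2} shows that \eqref{eq:disp} has a solution with $|\Im\theta|\le\frac\pi h\arctan y+O(1)\le\ell\gamma'$. This proves the third one. We now fix $h$.

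\medskip\noindent
\emph{Step 3: replacing the hopping by a potential.} Write $u\sim v$ if $A(u-v)=1$. By the choice of $q$ and $R$, no two sites of $\mathcal W$ are adjacent. Two sites $x,x'\in\mathcal W$ have a common neighbour only if they correspond to nearest neighbours in the same copy of $\mathcal S$. In that case the only common neighbour is their midpoint, and it has no other neighbours in $\mathcal W$.

After a small $q$-periodic perturbation of $J$, which preserves \eqref{eq:ext}, we may assume that the amplitudes $J(x,x')$ of these pairs are non-zero and distinct within a period. Set $c_u=-1/J(x,x')$ if $u$ is the midpoint of such a pair. Extend $c$ periodically to $\mathbb Z^\nu\setminus\mathcal W$ so that its values within a period are non-zero and distinct, and set $c=0$ on $\mathcal W$. For large $K$ define
\[ V(u)=Kc_u \quad (u\notin\mathcal W)~, \qquad V(x)=\frac1K\Big(J(x,x)+\sum_{u\sim x}\frac1{c_u}\Big) \quad (x\in\mathcal W)~. \]
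The estimates below are uniform on compact sets of $k$ and $z$. The block of $H(k)-z/K$ corresponding to the sites outside $\mathcal W$ has inverse $K^{-1}\operatorname{diag}(1/c_u)+O(K^{-2})$. By the choice of $V$, its Schur complement is therefore $K^{-1}(J(k)-z+O(K^{-1}))$. By the Hurwitz theorem, a group of eigenvalues of $KH(k)$ converges, with multiplicities, to the spectrum of $J(k)$.

The remaining eigenvalues come from the simple eigenvalues $c_u$, $u\notin\mathcal W$, of $\operatorname{diag}(c)=\lim K^{-1}H(k)$. The elements of the support of $A$ are non-zero and distinct modulo $q$, so the phases cancel in second-order perturbation theory. These eigenvalues of $KH(k)$ are thus equal to
\[ K^2c_u+\sum_{u'\sim u}\frac1{c_u-c_{u'}}+O(K^{-1})~, \]
with $k$ entering only the error term. They contribute $O(K^{-1})$ to the measure of $\Sigma_\gamma(KH)\cap\mathbb R$. Hence $KH$ satisfies \eqref{eq:ext} for large $K$.
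\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $s<1$, define $\varphi\in(0,\pi/2)$ by $\cos^2\varphi=s$ and let $y=\tan\varphi$; if $s>1$, let $y=1$. Take $H$, $K$, $\gamma$ from Lemma~\ref{l:constr}, with $\eta$ small in terms of $s$ and $\zeta$, and set $\delta=(2+\eta)/K$. The bounds on the resonant sets follow from the first item of Lemma~\ref{l:per}.

If $s>1$, then for small $\eta$
\[ \frac N{sT_N}=\frac{\pi(2+\eta)}{4s\gamma K}<\frac{\pi/2-\eta}{\gamma K}<\vel(H)~, \]
and the second item of Lemma~\ref{l:per} applies.

Let $s<1$. There is $z\in\Sigma_{\gamma'}(H)$ with $K\Im z>y-\eta$. Then $T_N\Im z\ge\frac2\pi y'|\log\epsilon_N|$, where $y'=2(y-\eta)/(2+\eta)$. By the third item of Lemma~\ref{l:per}, after translating $H$ we have for infinitely many $N$
\begin{equation}\label{eq:laplace}
\epsilon_N^{\frac2\pi\varphi+2\eta}\le\|\mathbbm 1_{\Lambda_N^c}G_ze_0\|\le T_N\int_0^\infty\epsilon_N^{\frac2\pi y'\sigma}P_{\sigma T_N}(\Lambda_N^c)^{1/2}\,d\sigma~.
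\end{equation}
Suppose that for one of these $N$ there is no $t$ as in the theorem. Combining this with \eqref{eq:main2}, we get
\[ P_{\sigma T_N}(\Lambda_N^c)^{1/2}\le CN^C\epsilon_N^{\Psi(\sigma)}~, \qquad \Psi(\sigma)=\Phi(\sigma)+\tfrac\zeta2\mathbbm 1_{\{|\sigma-s|\le\zeta\}}~. \]
By \eqref{eq:Phi}, $\Phi(\sigma)+\frac2\pi y\sigma\ge\frac2\pi\varphi$, with equality only at $\sigma=s$. Hence the infimum of $\Psi(\sigma)+\frac2\pi y\sigma$ is strictly larger than $\frac2\pi\varphi$. If $\eta$ was chosen small enough, then
\[ \Psi(\sigma)+\frac2\pi y'\sigma\ge\frac2\pi\varphi+3\eta+\eta\sigma \quad \text{for all $\sigma\ge0$}~. \]
For large $N$ this contradicts \eqref{eq:laplace}.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Let $n=|\Lambda|$, $\rho=\rho_\Lambda$, $\mathcal L=\ell_2(\Lambda)$, and $\mathcal K=\mathcal L+H\mathcal L$. The space $\mathcal K$ has dimension at most $2n$, and it contains $e_0$ and all the subspaces $(H-z)\mathcal L$. The proof consists of two lemmas. The first one carries the information from real to complex energies.

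\begin{lemma}\label{l:main} For $\Im z>0$,
\[ \rho(z)\le\sqrt{2n}\,\exp\int\log\rho\,d\mu_z~. \]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\mathcal K$ onto $\mathcal K\ominus(H-z)\mathcal L$, so that $\rho(z)=\|\Pi e_0\|$. We may assume that $\rho(z)>0$. Define $U:\mathcal K\to\mathcal K$ by
\[ U(H-z)\phi=(H-\bar z)\phi \quad (\phi\in\mathcal L)~, \qquad U\Pi=0~. \]
Since $\|(H-z)\phi\|=\|(H-\bar z)\phi\|$, we have $U^*U=1-\Pi$. Hence for $f\in\mathcal K$
\[ \sum_{j\ge0}\|\Pi U^jf\|^2=\sum_{j\ge0}\big(\|U^jf\|^2-\|U^{j+1}f\|^2\big)\le\|f\|^2~. \]
Summing over an orthonormal basis, $\sum_j\|\Pi U^j\|_{\rm HS}^2\le2n$. Consider
\[ W(\omega)=\Pi(1-\omega U)^{-1}=\sum_{j\ge0}\omega^j\,\Pi U^j~, \quad |\omega|<1~. \]
This function is rational and has square-summable Taylor coefficients, so it is analytic in a neighbourhood of the closed disc. By the Parseval identity and Jensen's inequality,
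\begin{equation}\label{eq:W}
\frac1{2\pi}\int_0^{2\pi}\log\|W(e^{i\vartheta})\|\,d\vartheta\le\frac12\log(2n)~.
\end{equation}

For $\phi\in\mathcal L$ we have $W(\omega)(1-\omega U)(H-z)\phi=\Pi(H-z)\phi=0$ in the open disc, and by continuity on the circle. Let $E\in\mathbb R$ and $\omega=\omega(E)=(E-z)/(E-\bar z)$. Then $|\omega|=1$, $\omega\ne1$, and
\[ (1-\omega U)(H-z)\phi=(H-z)\phi-\omega(H-\bar z)\phi=(1-\omega)(H-E)\phi~. \]
Thus $W(\omega(E))$ annihilates $(H-E)\mathcal L$, and therefore
\[ \|W(\omega(E))e_0\|\le\|W(\omega(E))\|\,\rho(E)~. \]
The map $E\mapsto\omega(E)$ takes $\mu_z$ to the uniform measure on the circle, and $\log\|W(\omega)e_0\|$ is subharmonic. Using \eqref{eq:W}, we conclude that
\[ \log\rho(z)=\log\|W(0)e_0\|\le\frac12\log(2n)+\int\log\rho\,d\mu_z~. \qedhere \]
\end{proof}

The second lemma passes from complex energies to the dynamics. The point is that its constant does not depend on $t$, $y$, or $H$.

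\begin{lemma}\label{l:dyn} Let $t>0$, $y\ge1/t$, and $\bar\rho=\sup_x\rho(x+iy)$. Then, with an absolute constant $C$,
\[ \|Qe^{-itH}e_0\|\le C\sqrt n\,\log(2n)\,e^{ty}\bar\rho~. \]
\end{lemma}

\begin{proof}
Write $z=x+iy$, and regard $S=H-z$ as a map from $\mathcal L$ to $\mathcal K$. The minimal residual is
\[ r(x)=e_0-S(S^*S)^{-1}S^*e_0\in\mathcal K~, \qquad \|r(x)\|\le\bar\rho~. \]
Since $G_z(e_0-r(x))\in\mathcal L$, we have $QG_ze_0=QG_zr(x)$.

The function $r$ is a bounded rational function of $x$. Its denominator $\det S^*S$ is a positive polynomial of degree $2n$. Hence, for a unit vector $g$, the real and imaginary parts of $a(x)=\langle r(x),g\rangle$ are either constant or assume each value at most $2n$ times. It follows that
\[ |a|\le\bar\rho~, \qquad \int_{\mathbb R}|a'(x)|\,dx\le8n\bar\rho~. \]
We claim that for all $\lambda\in\mathbb R$ and $X>0$
\begin{equation}\label{eq:osc}
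\Big|\int_{-X}^X\frac{e^{-itz}a(x)}{\lambda-z}\,dx\Big|\le\big(2\log(2n+1)+22\big)e^{ty}\bar\rho~.
\end{equation}
Indeed, $|e^{-itz}|=e^{ty}$, and the range $|x-\lambda|\le ny$ contributes at most
\[ e^{ty}\bar\rho\int_{-ny}^{ny}\frac{dx}{\sqrt{x^2+y^2}}\le2\log(2n+1)\,e^{ty}\bar\rho~. \]
At most two intervals remain. On each of them, $a(x)/(\lambda-z)$ is bounded by $\bar\rho/(ny)$ and has total variation at most $(8n+1)\bar\rho/(ny)$. Integrating by parts, we bound the contribution of such an interval by $(8n+3)e^{ty}\bar\rho/(nty)\le11e^{ty}\bar\rho$. This proves \eqref{eq:osc}.

By the residue theorem, $\frac1{2\pi i}\int_{-X}^X\frac{e^{-itz}}{\lambda-z}dx\to e^{-it\lambda}$ as $X\to\infty$. The convergence is bounded in $\lambda$, because the proof of \eqref{eq:osc} also applies to constant $a$. By the spectral theorem,
\begin{equation}\label{eq:repr}
Qe^{-itH}e_0=\lim_{X\to\infty}\frac1{2\pi i}\int_{-X}^Xe^{-itz}QG_ze_0\,dx=\lim_{X\to\infty}\frac Q{2\pi i}\int_{-X}^Xe^{-itz}G_zr(x)\,dx~.
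\end{equation}
Let $(f_j)$ be an orthonormal basis of $\mathcal K$. The last integral equals $\sum_jh_j(H)f_j$, where $h_j(\lambda)$ are the co\"ordinates of the vector
\[ h(\lambda)=\int_{-X}^X\frac{e^{-itz}r(x)}{\lambda-z}\,dx\in\mathcal K~. \]
By \eqref{eq:osc}, $\|h(\lambda)\|\le C\log(2n)e^{ty}\bar\rho$ for all $\lambda$. For any unit vector $\psi\in\ell_2(\mathbb Z^\nu)$, the Cauchy--Schwarz inequality and the spectral theorem give
\[ \Big|\sum_j\langle h_j(H)f_j,\psi\rangle\Big|\le\sqrt{2n}\,\Big(\sum_j\|h_j(H)^*\psi\|^2\Big)^{1/2}\le\sqrt{2n}\,\sup_\lambda\|h(\lambda)\|~. \]
Inserting this into \eqref{eq:repr} completes the proof.
\end{proof}

\noindent We can now prove Theorem~\ref{thm}. For $t=0$ there is nothing to prove, so let $t>0$. Set
\[ I(y)=\sup_x\int\log\rho\,d\mu_{x+iy}~. \]
By the semigroup property of the Poisson kernel, $I$ is non-increasing. Applying Lemmas~\ref{l:dyn} and \ref{l:main} at the height $y+1/t$, we obtain
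\[ P_t(\Lambda^c)^{1/2}\le Cn\log(2n)\,e^{ty+1+I(y+1/t)}\le C'n\log(2n)\,e^{ty+I(y)}~, \]
which is \eqref{eq:main1}. If $\mes\Res(\Lambda;\epsilon)\le\delta$, then $\rho\le1$ and \eqref{eq:harm} give
\[ I(y)\le-\frac2\pi\,|\log\epsilon|\arctan\frac{2y}\delta~. \]
Optimising over $y$ with the help of \eqref{eq:legendre}, we arrive at \eqref{eq:main2}. \qed

\begin{thebibliography}{99}

\bibitem{AK} J.~Asch and A.~Knauf, Motion in periodic potentials, Nonlinearity 11 (1998), 175--200.

\bibitem{Bode} H.~W.~Bode, Network Analysis and Feedback Amplifier Design, Van Nostrand, 1945.

\bibitem{BS} A.~Boutet de Monvel and M.~Sabri, Ballistic transport in periodic and random media, arXiv:2202.00940.

\bibitem{B+} M.~Bradshaw, T.~de Jong, W.~Liu, A.~Wang, X.~Wang, and B.~Yang, Quantum dynamical bounds for quasi-periodic operators with Liouville frequencies, arXiv:2510.25603.

\bibitem{DT} D.~Damanik and S.~Tcheremchantsev, Upper bounds in quantum dynamics, J.\ Amer.\ Math.\ Soc.\ 20 (2007), 799--827.

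\bibitem{GK} F.~Germinet and A.~Klein, A characterization of the Anderson metal-insulator transport transition, Duke Math.\ J.\ 124 (2004), 309--350.

\bibitem{JL} S.~Jitomirskaya and W.~Liu, Upper bounds on transport exponents for long-range operators, J.\ Math.\ Phys.\ 62 (2021), 073506.

\bibitem{Kato} T.~Kato, Perturbation Theory for Linear Operators, Springer, 1966.

\bibitem{LT} R.~J.~LeVeque and L.~N.~Trefethen, On the resolvent condition in the Kreiss matrix theorem, BIT 24 (1984), 584--591.

\bibitem{Liu} W.~Liu, Power law logarithmic bounds of moments for long range operators in arbitrary dimension, J.\ Math.\ Phys.\ 64 (2023); arXiv:2212.02411.

\bibitem{LW} W.~Liu and X.~Wang, Sharp logarithmic quantum dynamics for quasiperiodic Schr\"odinger operators, arXiv:2608.29339.

\bibitem{SS} M.~Shamis and S.~Sodin, Upper bounds on quantum dynamics in arbitrary dimension, J.\ Funct.\ Anal.\ 285 (2023); arXiv:2111.10902.

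\bibitem{Sten} F.~Stenger, Numerical Methods Based on Sinc and Analytic Functions, Springer, 1993.

\bibitem{NF} B.~Sz.-Nagy and C.~Foias, Harmonic Analysis of Operators on Hilbert Space, North-Holland, 1970.

\end{thebibliography}

\end{document}
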